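# On the Accuracy of the Mean-Field Approximation in Exponential Random Graph Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential random graph models are a standard tool of network analysis, but their normalizing constants can rarely be computed. For dense networks on $n$ vertices, the logarithm of this constant is given to leading order $n^2$ by a mean-field variational formula. Chatterjee and Dembo posed the problem of finding a sharp bound on the error, and the best general bound has been $O(n^{3/2})$. We show that the error is $O(n\log n)$ for every choice of subgraphs and coefficients, and we exhibit a model in which it equals $\frac14 n\log n+O(n)$. We then identify the source of the logarithm in every model: once the formula is corrected by the information that a network carries about its latent vertex variables, the error falls to $O(n)$. As an application, we determine the logarithmic tail probabilities of subgraph counts in dense Erdős–Rényi graphs to within $O(n\log n)$.

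**Key words and phrases:** Exponential random graph model, graphon, large deviations, normalizing constant, stochastic block model, variational approximation.

## 1. Introduction

Ties in a network are seldom independent. Exponential random graph models (ERGMs) describe their dependence by weighting each graph according to its numbers of stars, triangles and other small subgraphs. Likelihood inference then requires a normalizing constant $Z_n$, which is a sum over all graphs on $n$ vertices. Markov chain methods for estimating it can mix exponentially slowly (Bhamidi, Bresler and Sly, 2011).

An alternative is the mean-field approximation, which replaces the model by the best distribution with independent ties. Building on Chatterjee and Varadhan (2011), Chatterjee and Diaconis (2013) showed that this recovers $\log Z_n$ up to $o(n^2)$. The error is a Kullback–Leibler divergence, so it measures how much dependence the approximation misses. How large can it be? Two answers suggest themselves:

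1. it is of order $n^{3/2}$, as the general theory of nonlinear large deviations allows; or
2. it is of order $n$, a bounded amount for each vertex.

The first polynomial bound, $O(n^{9/5}(\log n)^{1/5})$, is due to Chatterjee and Dembo (2016), who remarked that "it is an interesting challenge to figure out a sharp error bound." Eldan (2018) controlled the error by the Gaussian width of the gradient of the Hamiltonian, which gives $O(n^{11/6})$. Combined with his estimate of that width, the inequalities of Augeri (2020, 2021) give $O(n^{5/3})$ and then $O(n^{3/2})$. To our knowledge, this is the best published bound that holds for arbitrary coefficients. Eldan and Gross (2018) describe general ERGMs as approximate mixtures of block models. Finer comparisons with independent ties are available under restrictions on the signs or sizes of the coefficients (e.g., Reinert and Ross, 2019; Winstein, 2026).

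We show that neither answer is right. The sharp order is $n\log n$. The upper bound needs no assumption on the signs of the coefficients or on the maximizers of the variational problem, so it covers phase transitions and broken symmetry. The second answer does become a valid bound for a larger approximating family. Every ERGM is within divergence $O(n)$ of a stochastic block model whose vertex labels are drawn at random.

Section 2 fixes notation, and Section 3 states the two approximation theorems. Section 4 gives the application to tail probabilities, and Section 5 presents the model that attains the bound. Section 6 discusses what remains open. Complete proofs are in the Supplement that follows it.

## 2. Background

Let $N=\binom n2$. We identify $x\in[0,1]^N$ with a symmetric $n\times n$ matrix with zero diagonal, and graphs with the points of $\{0,1\}^N$. Let $P_x$ be the law under which ties are independent with probabilities $x_e$. Its entropy is $S(x)=\sum_e h(x_e)$, where $h(a)=-a\log a-(1-a)\log(1-a)$.

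A *motif* is a finite simple graph with at least one edge, not necessarily connected. For a motif $H$, let $t_H(x)$ be the average of $\prod_{ab\in H}x_{\varphi(a)\varphi(b)}$ over injective maps $\varphi:V(H)\to[n]$. Fix motifs $H_1,\dots,H_l$, each with at most $n$ vertices. The models we consider are

$$
p_\theta(y)=\frac{e^{f(y)}}{Z_n},\qquad f(x)=N\sum_{j=1}^l\theta_j\,t_{H_j}(x). \tag{2.1}
$$

We put $B=1+\sum_j|\theta_j|$. Chatterjee and Dembo (2016) use homomorphism densities, the prefactor $n^2$ and coefficients $\theta_j/2$. This changes $f$ by $O(Bn)$ uniformly and does not affect our bounds.

The function $f$ is multilinear, so $f(x)$ is its mean under $P_x$. The mean-field approximation to $\log Z_n$ is

$$
M_n=\max_{x\in[0,1]^N}\{f(x)+S(x)\},
$$

and $\log Z_n-M_n=\min_x \mathrm{KL}(P_x\,\|\,p_\theta)\ge0$.

A *graphon* is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a probability space $(\Omega,\pi)$. It is a *block model* if $\Omega$ is finite. Define

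$$
F(W)=\sum_j\theta_j\int\prod_{ab\in H_j}W(z_a,z_b)\,d\pi^{\otimes V(H_j)}+\int h(W)\,d\pi^{\otimes2},
\qquad \psi=\sup_W F(W).
$$

The Chatterjee–Diaconis formula states that $N^{-1}\log Z_n\to\psi$. The two variational problems satisfy

$$
N\psi\le M_n\le N\psi+O(Bn). \tag{2.2}
$$

For the first inequality, take $x_{ij}=W(U_i,U_j)$ with $U_1,\dots,U_n$ independent of law $\pi$, and average. For the second, regard $x$ as a block model on $[n]$ with the uniform measure.

## 3. Main results

### 3.1 Approximation by Independent Ties

Suppose that we split the sample space into cells, and replace the model on each cell by the product measure with the same mean. Three quantities govern the resulting error: the entropy of the partition, the change in the mean of $f$, and the entropy gained by making the ties independent. The last of these works in our favor. It is therefore enough to find a partition of small entropy on which the change in $f$ is dominated by this gain.

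**Theorem 3.1.** *There is a constant $C$, depending only on the motifs, such that for all $n$ and $\theta$,*

$$
0\le\log Z_n-M_n\le\log Z_n-N\psi\le CB^2n\log\Big(e+\frac n{B^2}\Big).
$$

For fixed $\theta$, the Chatterjee–Diaconis limit is thus approached at rate $(\log n)/n$. Section 5 shows that this rate cannot be improved.

The proof chooses a partition that minimizes its own entropy plus a logarithmic penalty on the dependence left within its cells. Minimality forces subgaussian tails in every cell, and an edge-by-edge replacement argument then controls $f$. Decomposing a measure at a small cost in entropy is an established approach (Austin, 2020; Eldan, 2020). Wang (2026), in a different setting, also obtains subgaussian components by splitting along one-dimensional tail events.

### 3.2 Approximation by Latent Variable Models

The graphon formula counts the randomness of the ties given the vertex variables, but not the randomness of those variables themselves. To include it, draw $U=(U_1,\dots,U_n)$ independently from $\pi$, and then draw the ties $Y_{ij}$ independently with probabilities $W(U_i,U_j)$. Let $Q_W$ be the law of $Y$, and let $I_n(W)$ be the mutual information between $U$ and $Y$. The entropy of $Q_W$ is $N\int h(W)+I_n(W)$, and hence

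$$
\mathrm{KL}(Q_W\,\|\,p_\theta)=\log Z_n-NF(W)-I_n(W). \tag{3.1}
$$

**Theorem 3.2.** *There is a constant $C$, depending only on the motifs and $B$, such that for all $n$,*

$$
0\le \log Z_n-\sup_W\{NF(W)+I_n(W)\}\le Cn,
$$

*where the supremum is over block models. Equivalently, $\inf_W\mathrm{KL}(Q_W\,\|\,p_\theta)\le Cn$.*

The number of blocks may grow with $n$. The theorem says that any error beyond order $n$ in the Chatterjee–Diaconis formula is due to nearly optimal graphons whose vertices have many distinguishable types. In particular, the logarithm is absent when near-optimality forces a bounded number of types.

**Corollary 3.3.** *Fix $\theta$. Suppose that there are $q_0$ and $c>0$ such that every block model $W$ admits a step function $W'$ on the same space, with at most $q_0$ classes, for which*

$$
c\,\|W-W'\|_2^2\le\psi-F(W).
$$

*Then $\log Z_n=N\psi+O(n)$.*

The proof of Theorem 3.2 starts from the conditional probability of each tie given all the others. By the concentration method of Chatterjee (2007), the rows of this matrix nearly solve a common fixed-point equation. A Lyapunov–Schmidt reduction describes all such rows smoothly by a bounded number of coordinates. These coordinates serve as latent variables, and a vertex's ties determine them to precision $n^{-1/2}$.

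## 4. Tail probabilities for subgraph counts

Tail probabilities in the Erdős–Rényi graph $G(n,p)$ cannot in general be recovered from ERGM normalizing constants, because the rate function need not be convex. The partition behind Theorem 3.1, however, exists for every distribution, including $G(n,p)$ conditioned on a rare event.

Write $P_p$ for the law of $G(n,p)$, put $J(x)=\mathrm{KL}(P_x\,\|\,P_p)$, and define

$$
\phi_n^+(r)=\min\{J(x):t_H(x)\ge r\},\qquad \phi_n^-(r)=\min\{J(x):t_H(x)\le r\}.
$$

**Theorem 4.1.** *For every motif $H$ and all fixed $p,r\in(0,1)$,*

$$
\log P_p(t_H\ge r)=-\phi_n^+(r)+O(n\log n),\qquad
\log P_p(t_H\le r)=-\phi_n^-(r)+O(n\log n).
$$

No knowledge of the minimizers is required, so the result holds both inside and outside the replica symmetric region.

## 5. Example: A model for degree variance

Let $H_1$ be the two-star and $H_2$ a pair of disjoint edges, and take $\theta=(4,-4)$. Put $X=2W-1$ and $d(z)=\int X(z,z')\,d\pi(z')$. The motif terms of $F(W)$ add up to $\operatorname{Var}(d)$, so the model rewards heterogeneity of degrees. On the other hand,

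$$
\int h(W)\le\log2-\frac12\int X^2\le\log 2-\operatorname{Var}(d).
$$

Hence $\psi=\log2$, attained at $W\equiv1/2$. The reward for heterogeneity exactly cancels its entropy cost at second order.

**Theorem 5.1.** *In this model,*

$$
\log Z_n=N\psi+\tfrac14\,n\log n+O(n).
$$

*The same expansion holds with $M_n$ in place of $N\psi$.*

The proof uses the Gaussian linearization applied to the two-star model by Park and Newman (2004). Theorem 3.2 suggests an interpretation of the constant. Each vertex can shift its tie probabilities by about $n^{-1/4}$ at bounded cost, as in the critical Curie–Weiss model (Ellis and Newman, 1978). Its ties reveal the shift to precision $n^{-1/2}$, which leaves about $n^{1/4}$ distinguishable types.

## 6. Discussion

Theorems 3.1 and 5.1 settle the worst-case order of the mean-field error for fixed coefficients. Theorem 3.2 determines that error in each individual model, up to a bounded amount per vertex.

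Several questions remain. Theorem 3.1 gives an error $o(n^2)$ whenever $B=o(\sqrt n)$, but we do not claim that its dependence on $B$ is optimal, and it does not describe models of bounded mean degree. We have not shown that $(\log Z_n-N\psi)/(n\log n)$ converges in every model. Finally, Theorem 3.2 proves that a good block model exists, but does not give an efficient way to find it.

## Supplement: Proofs

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the norm of $L^2(\pi)$, $\mathrm{Ent}$ for Shannon entropy and $\sigma$ for the logistic function. Constants $C$ and $c$ may change from line to line. In A.1 and A.2 they depend only on the motifs.

### A.1 Preliminaries

For a block model $W$ and $u,u'\in L^2(\pi)$, define

$$
A_W(u,u')=\sum_j\frac{\theta_j}2\sum_{(a,b)}\int\prod_{c\sim a,\,c\ne b}u(z_c)\prod_{c\sim b,\,c\ne a}u'(z_c)\prod_{cc'\in H_j-a-b}W(z_c,z_{c'}).
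$$

Here $(a,b)$ runs over ordered adjacent pairs of $H_j$, and the variables $z_c$ with $c\ne a,b$ are integrated against $\pi$. This is a symmetric polynomial in $(u,u')$. Each variable carries at most one factor $u$ and one factor $u'$. Hence $A_W$ and its derivatives are bounded on bounded subsets of $L^2\times L^2$, uniformly in $W$.

Regard $x$ as a block model on $[n]$ with rows $x_i$. Allowing noninjective maps gives

$$
\partial_{ij}f(x)=A_x(x_i,x_j)+O(B/n). \tag{A.1}
$$

We claim that

$$
|\nabla f(x)-\nabla f(x')|\le CB(\|x-x'\|+1). \tag{A.2}
$$

Expand $A_x(x_i,x_j)-A_{x'}(x'_i,x'_j)$ by changing one factor at a time. Each term has one factor $\Delta=x-x'$, and its other factors lie in $[0,1]$.

- Suppose that $\Delta$ sits on an edge $ac$. Fix $j$ and all integration variables except $z_c$. As a vector in $i$, the term is dominated entrywise in absolute value by $n^{-1}\Delta g$ for some $g\in[0,1]^n$. Its squared norm is at most $\|\Delta\|^2/n$. Averaging over the other variables and summing over $j$ gives at most $\|\Delta\|^2$. Edges at $b$ are handled symmetrically.
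- If the edge avoids $a$ and $b$, each entry is at most $\|\Delta\|/n$ in absolute value.

Together with (A.1), this proves (A.2).

We also use a standard fact about a random symmetric matrix $\Delta$ with zero diagonal. If $\Pr(\langle u,\Delta\rangle\ge s)\le3e^{-s^2/b}$ for all unit vectors $u\in\mathbb R^N$ and all $s>0$, then

$$
E\|\Delta\|^2\le Cbn. \tag{A.3}
$$

This follows by a union bound, since $\|\Delta\|\le2\max_a|a^\top\Delta a|$ over a $1/4$-net of the unit sphere with at most $9^n$ points.

The next lemma combines Lindeberg's replacement method with the chain rule for entropy, as in Marton's transportation argument.

**Lemma A.1.** *Let $Y\sim\nu$ be any random graph and let $x\in[0,1]^N$. Then*

$$
\big|Ef(Y)-f(x)-\langle\nabla f(x),EY-x\rangle\big|\le\tfrac12\mathrm{KL}(\nu\|P_x)+CB^2(E\|Y-x\|^2+n). \tag{A.4}
$$

*If $x\in(0,1)^N$, then also*

$$
Ef(Y)+\mathrm{Ent}(Y)\le f(x)+S(x)+\tfrac14|\nabla f(x)-\operatorname{logit}x|^2+CB^2(E\|Y-x\|^2+n). \tag{A.5}
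$$

*Proof.* Give the pairs $e$ independent uniform times $s_e\in[0,1]$, independent of $Y$. Let $Y^s_e=Y_e$ if $s_e<s$, and $Y^s_e=x_e$ otherwise. By multilinearity,

$$
f(Y)-f(x)-\langle\nabla f(x),Y-x\rangle=\sum_e(Y_e-x_e)G_e,\qquad G_e=\partial_ef(Y^{s_e})-\partial_ef(x).
$$

Let $L_e$ be the conditional mean of $Y_e-x_e$ given all the times and the earlier ties. The chain rule and Pinsker's inequality give $\sum_eEL_e^2\le\frac12\mathrm{KL}(\nu\|P_x)$. The left side of (A.4) equals $|\sum_eEL_eG_e|$, which is at most $\sum_eEL_e^2+\frac14\sum_eEG_e^2$.

Since $\partial_ef$ does not depend on coordinate $e$,

$$
\sum_eEG_e^2=\int_0^1E|\nabla f(Y^s)-\nabla f(x)|^2\,ds.
$$

Given $Y$, the matrix $Y^s-x$ is $s(Y-x)$ plus a symmetric matrix with independent, centered, bounded entries. Hoeffding's inequality and (A.3) give $E\|Y^s-x\|^2\le2E\|Y-x\|^2+Cn$. Now (A.2) yields (A.4).

For (A.5), put $m=EY-x$. Jensen's inequality gives $|m|^2\le\frac12\mathrm{KL}(\nu\|P_x)$, and

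$$
\mathrm{Ent}(Y)=S(x)-\langle\operatorname{logit}x,m\rangle-\mathrm{KL}(\nu\|P_x).
$$

Add (A.4), and use $\langle r,m\rangle\le\frac14|r|^2+|m|^2$ with $r=\nabla f(x)-\operatorname{logit}x$. ∎

### A.2 Proof of Theorem 3.1

Given a random graph $Y$ and a partition of its support, let $\Xi$ be the cell containing $Y$. For each cell, let $\nu$ be the conditional law of $Y$, let $w$ be its mean, and let

$$
D=\mathrm{KL}(\nu\|P_w)=S(w)-\mathrm{Ent}(\nu).
$$

**Lemma A.2.** *For every random graph $Y$ and every $K>0$, there is a partition such that $\mathrm{Ent}(\Xi)\le K\log(1+N/K)$ and, in every cell,*

$$
E\big[\|Y-w\|^2\mid\Xi\big]\le Cn(1+D/K).
$$

*Proof.* Among the finitely many partitions, choose one that minimizes

$$
\mathrm{Ent}(\Xi)+K\,E\log(1+D/K).
$$

Comparison with the trivial partition, for which $D\le N$, gives the entropy bound.

Fix a cell and split it into two parts, with conditional probabilities $a$ and $1-a$. Let $w_1,w_2$ and $D_1,D_2$ be the corresponding quantities. By Pinsker's inequality,

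$$
\begin{aligned}
\Gamma:=D-aD_1-(1-a)D_2&=a\,\mathrm{KL}(P_{w_1}\|P_w)+(1-a)\,\mathrm{KL}(P_{w_2}\|P_w)-h(a)\\
&\ge2a|w_1-w|^2-h(a).
\end{aligned}
$$

Put $\lambda=K/(K+D)\le1$. By concavity of the logarithm, the split changes the objective by at most $h(a)-\lambda\Gamma$ times the probability of the cell. Minimality gives $\lambda\Gamma\le h(a)$, and therefore

$$
\lambda|w_1-w|^2\le h(a)/a\le\log(e/a).
$$

For a unit vector $u$ and $s>0$, take the first part to be $\{\langle u,Y-w\rangle\ge s\}$, if this set is nonempty. Then $|w_1-w|\ge s$, so $a\le e^{1-\lambda s^2}$. Apply (A.3). ∎

Take $K=C_1B^2n$ with $C_1$ sufficiently large, and apply (A.4) in each cell with $x=w$. The linear term vanishes, so

$$
\big|E[f(Y)\mid\Xi]-f(w)\big|\le\tfrac12D+CB^2n(1+D/K)\le D+K. \tag{A.6}
$$

This holds for any law of $Y$. For $Y\sim p_\theta$, it gives

$$
\begin{aligned}
\log Z_n=Ef(Y)+\mathrm{Ent}(Y)&=\mathrm{Ent}(\Xi)+E[f(Y)+S(w)-D]\\
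&\le K\log(1+N/K)+K+M_n.
\end{aligned}
$$

Together with (2.2), this proves the theorem. ∎

### A.3 Proofs of Theorem 3.2 and Corollary 3.3

Constants may now depend on $B$ as well. For a block model $W$ with rows $W_z=W(z,\cdot)$, define

$$
\Phi(u)(z')=\sigma\big(A_W(u,W_{z'})\big),\qquad \varepsilon_z=\|W_z-\Phi(W_z)\|_2,\qquad \varepsilon(W)^2=\int\varepsilon_z^2\,d\pi(z).
$$

**Lemma A.3.** *There are constants $q,d,C$ with the following property. For every block model $W$, there are labels $(k_z,\xi_z)\in[q]\times[-1,1]^d$, affine maps $\Lambda_k:L^2(\pi)\to\mathbb R^d$ and smooth maps $g_k:[-1,1]^d\to L^2(\pi)$ such that*

$$
\xi_z=\Lambda_{k_z}(W_z),\qquad \|W_z-g_{k_z}(\xi_z)\|_2\le C\varepsilon_z .
$$

*Each $\Lambda_k$ is $C$-Lipschitz. Each $g_k$, and each of its derivatives of order at most $4d$, has norm at most $C$.*

*Proof.* The function $z'\mapsto A_W(u,W_{z'})$ is a fixed linear combination of terms

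$$
\int R(z',z_1,\dots,z_m)\,u(z_1)\cdots u(z_m)\,d\pi^{\otimes m},\qquad 0\le R\le1.
$$

This has three consequences, all uniform in $W$.

(i) For each $\delta>0$, the image under $\Phi$ of the $[0,1]$-valued functions is covered by a bounded number of sets of diameter $\delta$. Indeed, each term is the image of $u^{\otimes m}$ under an operator of Hilbert–Schmidt norm at most one. Such an operator is within $\delta$ of one of rank at most $\delta^{-2}$, and $\sigma$ is Lipschitz.

(ii) The map $\Phi$ is holomorphic on a complex $L^2$ ball of fixed radius about any $[0,1]$-valued $u_0$. On this ball its first two derivatives are bounded by a constant $L\ge1$. To see this, choose the radius so that $|\operatorname{Im}A_W(u,W_{z'})|\le1$ for all $z'$.

(iii) The derivative $\Phi'(u_0)$ has a bounded kernel. Hence there is a real orthogonal projection $\Pi$, of rank at most a constant $d$, with $\|\Phi'(u_0)(I-\Pi)\|\le1/8$.

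Choose a constant $\rho\in(0,1]$, so small that (ii) applies and $\|\Phi'(u)(I-\Pi)\|\le1/4$ whenever $\|u-u_0\|_2\le2\rho$. Put $\rho_1=\rho/(2L)$ and $\delta=\rho_1/(12\sqrt d)$.

Place all $z$ with $\varepsilon_z>\delta$ in one class, with $\Lambda=0$ and $g=0$. The conclusion holds there because $\|W_z\|_2\le\varepsilon_z/\delta$. By (i), the remaining points fall into a bounded number of classes within which rows differ by at most $3\delta$.

Fix such a class, let $u_0$ be one of its rows, and take $\Pi$ from (iii). For complex $\zeta$ in the range of $\Pi$ with $\|\zeta\|_2<\rho_1$, consider

$$
\Psi_\zeta(\eta)=\Phi\big(u_0+\zeta+(I-\Pi)\eta\big)-u_0,\qquad\|\eta\|_2\le\rho.
$$

This map is $1/4$-Lipschitz, and $\|\Psi_\zeta(0)\|_2\le\delta+\rho/2\le3\rho/4$. It therefore maps the ball to itself and has a unique fixed point $\eta(\zeta)$. As a uniform limit of iterates, $\eta(\zeta)$ is holomorphic in $\zeta$ and real for real $\zeta$.

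For $z$ in the class, put $\eta_z=W_z-u_0$ and $\zeta_z=\Pi\eta_z$. Then $\|\eta_z-\Psi_{\zeta_z}(\eta_z)\|_2=\varepsilon_z$, so

$$
\|\eta_z-\eta(\zeta_z)\|_2\le\tfrac43\varepsilon_z.
$$

Let $\xi$ consist of the orthonormal coordinates of $\zeta/(3\delta)$, adding dummy coordinates if the rank is less than $d$. Set $g(\xi)=u_0+\eta(\zeta)$. Then $\xi_z\in[-1,1]^d$, and $g$ is holomorphic and bounded by $2$ on the polydisc of radius $4$. Cauchy's estimates bound its derivatives. ∎

The lower bound in Theorem 3.2 follows from (3.1). For the upper bound, let $Y\sim p_\theta$.

**Step 1: The conditional probabilities are nearly a fixed point.** Let $\hat Y=\sigma(\nabla f(Y))$, so that $\hat Y_e$ is the conditional probability of tie $e$ given the rest.

We use the following case of Theorem 1.5 of Chatterjee (2007). Let $(Y,Y^*)$ be an exchangeable pair on a finite space, let $G$ be antisymmetric, and put $g(Y)=E[G(Y,Y^*)\mid Y]$. If

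$$
\tfrac12E\big[\,|(g(Y)-g(Y^*))\,G(Y,Y^*)|\mid Y\big]\le b,
$$

then $\Pr(g(Y)\ge s)\le e^{-s^2/(2b)}$ for $s\ge0$.

Obtain $Y^*$ by resampling a uniformly chosen tie from its conditional law. For a unit vector $u$, take $G=N\langle u,Y-Y^*\rangle$, so that $g(Y)=\langle u,Y-\hat Y\rangle$. Let $c_{ee'}=\max|\partial_e\partial_{e'}f|$. This is $O(1/n)$ if $e$ and $e'$ share a vertex and $O(1/n^2)$ otherwise, so the symmetric matrix $(c_{ee'})$ has bounded row sums. We may therefore take

$$
b=\tfrac12\sum_e|u_e|\Big(|u_e|+\sum_{e'}c_{ee'}|u_{e'}|\Big)\le C.
$$

By (A.3), (A.2) and (A.1), in that order,

$$
E\|Y-\hat Y\|^2\le Cn,\qquad E|\nabla f(Y)-\nabla f(\hat Y)|^2\le Cn,\qquad E\,\varepsilon(\hat Y)^2\le C/n. \tag{A.7}
$$

**Step 2: A small family of kernels suffices.** Apply Lemma A.3 to $\hat Y$, making a fixed choice for each value of $Y$. This gives labels $\omega_1,\dots,\omega_n$ in $\mathcal X=[q]\times[-1,1]^d$. Write $g(\omega)=g_k(\xi)$ for $\omega=(k,\xi)$, and set

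$$
a(\omega,\omega')=A_{\hat Y}\big(g(\omega),g(\omega')\big).
$$

Call a function *regular* if it and its derivatives of order at most $4d$ in the continuous coordinates are bounded by a constant. The kernel $a$ is symmetric and regular. It also satisfies

$$
|a(\omega_i,\omega_j)-\partial_{ij}f(\hat Y)|\le C(\varepsilon_i+\varepsilon_j+1/n). \tag{A.8}
$$

Let $\hat\pi$ be the empirical distribution of the labels. Divide $\mathcal X$ and $\mathcal X^2$ into cubes with side of order $n^{-1/(4d)}$. There are $O(\sqrt n)$ cubes. On each, a regular function is within $O(1/n)$ of its Taylor polynomial of degree $4d-1$ at the center.

Record these Taylor coefficients for $a$, and record the moments of $\hat\pi$ of degree less than $4d$ on each cube. Round all entries to multiples of $n^{-2}$, and call the resulting list the *type* $\tau$. Then

$$
\mathrm{Ent}(\tau)\le C\sqrt n\log n.
$$

For each type that occurs, choose one of its kernels $a_\tau$. It is uniformly within $O(1/n)$ of every kernel of that type. Let $W^\tau=\sigma(a_\tau)$, equipped with the finitely supported measure $\pi_\tau=E[\hat\pi\mid\tau]$. This is a block model, and its values are bounded away from $0$ and $1$.

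Put $x_{ij}=W^\tau(\omega_i,\omega_j)$ for $i\ne j$. By (A.7) and (A.8), $E|\operatorname{logit}x-\nabla f(Y)|^2\le Cn$, and hence $E|x-\hat Y|^2\le Cn$. With (A.7) and (A.2), this gives

$$
E\|Y-x\|^2\le Cn,\qquad E|\nabla f(x)-\operatorname{logit}x|^2\le Cn. \tag{A.9}
$$

The integrals of a regular function against $\hat\pi$ and $\pi_\tau$ differ by $O(1/n)$. Changing one variable at a time extends this to functions of any bounded number of labels. Terms with repeated vertices contribute another $O(1/n)$. Thus

$$
f(x)+S(x)=NF(W^\tau)+O(n), \tag{A.10}
$$

and, uniformly in $\omega$ and $\omega'$,

$$
\frac1n\sum_j\big(W^\tau(\omega,\omega_j)-W^\tau(\omega',\omega_j)\big)^2=\|W^\tau_\omega-W^\tau_{\omega'}\|_2^2+O(1/n). \tag{A.11}
$$

Also, $\varepsilon(W^\tau)^2$ is at most the $\pi_\tau^{\otimes2}$-integral of $\big(a_\tau(\omega,\omega')-A_{W^\tau}(W^\tau_\omega,W^\tau_{\omega'})\big)^2$. Expanding the square expresses this as a sum of integrals of regular functions. Replacing $\pi_\tau$ by $\hat\pi$, and using (A.1) and (A.9), we obtain

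$$
E\,\varepsilon(W^\tau)^2\le C/n. \tag{A.12}
$$

**Step 3: An upper bound in terms of label entropy.** Apply Lemma A.3 a second time, now to $W^\tau$. From here on, $k_\omega$, $\xi_\omega$, $\varepsilon_\omega$ and $\Lambda_k$ refer to this application. Define

$$
\ell(\omega)=\big(k_\omega,\lfloor\sqrt n\,\xi_\omega\rfloor\big),
$$

and let $\mathcal H_\tau$ be the entropy of $\ell$ under $\pi_\tau$. If $\ell(\omega)=\ell(\omega')$, the lemma gives

$$
\|W^\tau_\omega-W^\tau_{\omega'}\|_2\le C(n^{-1/2}+\varepsilon_\omega+\varepsilon_{\omega'}). \tag{A.13}
$$

The variable $\Xi=(\tau,\ell(\omega_1),\dots,\ell(\omega_n))$ is a function of $Y$. Subadditivity and concavity of entropy give

$$
\mathrm{Ent}(\Xi)\le\mathrm{Ent}(\tau)+nE\mathcal H_\tau.
$$

Let $Y'$ be a conditionally independent copy of $Y$ given $\Xi$, with labels $\omega_i'$ and matrix $x'$. Pass from $x$ to $x'$ by changing first the row labels and then the column labels. By (A.11) and (A.13),

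$$
|x-x'|^2\le Cn+Cn\sum_i(\varepsilon_{\omega_i}^2+\varepsilon_{\omega_i'}^2).
$$

The definition of $\pi_\tau$ and (A.12) give $E\sum_i\varepsilon_{\omega_i}^2=nE\,\varepsilon(W^\tau)^2\le C$. Therefore $E|x-x'|^2\le Cn$, and so $E\|Y-x'\|^2\le Cn$.

Given $(\Xi,Y')$, the law of $Y$ is its law given $\Xi$. Apply (A.5) to this law, with reference point $x'$, and average. Since $(x',\tau)$ has the same law as $(x,\tau)$, equations (A.9) and (A.10) give

$$
\log Z_n=Ef(Y)+\mathrm{Ent}(Y\mid\Xi)+\mathrm{Ent}(\Xi)\le E\big[NF(W^\tau)+n\mathcal H_\tau\big]+Cn. \tag{A.14}
$$

**Step 4: The ties reveal the labels.** Fix $\tau$, and now generate $(U,Y)$ from the block model $W^\tau$. Since the $U_i$ are independent, the chain rule gives

$$
I_n(W^\tau)\ge\sum_{i=1}^n\Big[\mathcal H_\tau-\mathrm{Ent}\big(\ell(U_i)\mid Y,U_1,\dots,U_{i-1}\big)\Big].
$$

Write $\Lambda_k(u)=b_k+\int u\lambda_k\,d\pi_\tau$, where $\lambda_k$ is $\mathbb R^d$-valued with bounded $L^2$ norm. For $i\ge2$ and $k=k_{U_i}$, put

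$$
\hat\xi_i=b_k+\frac1{i-1}\sum_{j<i}Y_{ij}\lambda_k(U_j).
$$

Given $U_i$, the summands are independent, and $\hat\xi_i$ has mean $\xi_{U_i}$ and mean squared error at most $C/(i-1)$.

A random vector $V\in\mathbb Z^d$ satisfies $\mathrm{Ent}(V)\le C\log(2+E|V|^2)$. We can specify $\ell(U_i)$ by giving $k$ and then $\lfloor\sqrt n\,\xi_{U_i}\rfloor-\lfloor\sqrt n\,\hat\xi_i\rfloor$. The $i$th conditional entropy is therefore at most $C\log(2+n/i)$. The same bound holds for $i=1$, because $\ell$ takes $O(n^{d/2})$ values. Summing over $i$ gives

$$
I_n(W^\tau)\ge n\mathcal H_\tau-Cn.
$$

Substituting into (A.14) proves Theorem 3.2. ∎

**Proof of Corollary 3.3.** Put $\gamma=\psi-F(W^\tau)$, and let $W'$ be the step function that the hypothesis provides for $W^\tau$. The vector $\Lambda_{k_\omega}(W'_\omega)$ takes at most $qq_0$ values, and it approximates $\xi_\omega$ with mean squared error at most $C\gamma$. As in Step 4, $\mathcal H_\tau\le C\log(2+n\gamma)$. Hence

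$$
NF(W^\tau)+n\mathcal H_\tau\le N\psi-N\gamma+Cn\log(2+n\gamma)\le N\psi+C'n.
$$

Now apply (A.14). ∎

### A.4 Proof of Theorem 4.1

Let $H$ have $v$ vertices. We treat the upper tail first. We claim that there is a constant $\beta$ such that, for $r$ in a compact subinterval of $(0,1)$, all large $n$ and all $x$,

$$
\phi_n^+(r)\le J(x)+\beta N(r-t_H(x))_++\beta n. \tag{A.15}
$$

Write $t=t_H(x)$. The claim is immediate if $t\ge r$. Since $\phi_n^+(r)\le N\log(1/p)$, we may also assume that $r-t$ is smaller than a suitable constant, and in particular that $t\ge r/2$.

Let $t_a$ be the density in $x$ of $H$ with vertex $a$ deleted. Each edge survives $v-2$ of these $v$ deletions, and all weights lie in $[0,1]$. Writing $(n)_v$ for the falling factorial, the Loomis–Whitney inequality therefore gives

$$
(n)_v\,t\le\prod_a\big((n)_{v-1}t_a\big)^{1/(v-1)}.
$$

Since $t$ is bounded away from $1$, the arithmetic–geometric mean inequality yields, for some constant $c>0$,

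$$
\sum_at_a\ge(1-O(1/n))\,v\,t^{1-1/v}\ge(1+2c)\,vt.
$$

Choose $sn$ vertices uniformly at random, and form $x'$ by setting all their tie probabilities to $1$. Counting only the maps that meet at most one chosen vertex, we get

$$
E\,t_H(x')\ge(1-vs)\Big(t+s\sum_at_a\Big)\ge t(1+cvs)\ge t+crs,
$$

provided that $vs\le c/(1+2c)$. Take $s=\lceil n(r-t)/(cr)\rceil/n$. Some choice of vertices then has $t_H(x')\ge r$, while $J(x')\le J(x)+sn^2\log(1/p)$. This proves (A.15).

Let $\mathcal E=\{t_H\ge r\}$, and let $Y$ have law $P_p(\,\cdot\mid\mathcal E)$. Apply Lemma A.2 and (A.6) with $f=\beta Nt_H$, so that $K=O(n)$. In every cell, $\beta N(r-t_H(w))_+\le D+K$. Since $\mathrm{KL}(\nu\|P_p)=J(w)+D$, the claim gives

$$
-\log P_p(\mathcal E)=E[J(w)+D]-\mathrm{Ent}(\Xi)\ge\phi_n^+(r)-O(n\log n).
$$

Conversely, let $x$ attain $\phi_n^+(r+n^{-1}\log n)$. By (A.15), $J(x)\le\phi_n^+(r)+O(n\log n)$. Changing one tie changes $t_H$ by $O(1/N)$, so the bounded differences inequality gives $P_x(\mathcal E)\ge1-1/n$ for large $n$. The data processing inequality gives

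$$
J(x)\ge-P_x(\mathcal E)\log P_p(\mathcal E)-\log2.
$$

As $J(x)=O(n^2)$, we conclude that $-\log P_p(\mathcal E)\le\phi_n^+(r)+O(n\log n)$.

For the lower tail, suppose that $t=t_H(x)>r$ and take $x'=(r/t)x$. Then $t_H(x')\le r$, and convexity gives

$$
J(x')\le J(x)+(1-r/t)\,N\log\frac1{1-p}.
$$

This is the analogue of (A.15). The last two paragraphs then apply with $\{t_H\le r\}$ in place of $\mathcal E$, and with the shift $r-n^{-1}\log n$. ∎

### A.5 Proof of Theorem 5.1

For a graph $y$, put $X=2y-1\in\{-1,1\}^N$. Let $A_1$ and $A_0$ be the $N\times N$ matrices indicating that two pairs share exactly one vertex and no vertex, respectively. Then

$$
f(y)=X^\top\left(\frac{A_1}{2(n-2)}-\frac{A_0}{\binom{n-2}2}\right)X.
$$

Decompose $\mathbb R^N$ into the constants, the $(n-1)$-dimensional space

$$
V=\Big\{(g_i+g_j)_{i<j}:\sum_i g_i=0\Big\},
$$

and the orthogonal complement of both. On these three spaces, $A_1$ has eigenvalues $2(n-2)$, $n-4$ and $-2$, and $A_0$ has eigenvalues $\binom{n-2}2$, $-(n-3)$ and $1$. Hence, uniformly in $y$,

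$$
f(y)=\tfrac12|\Pi_VX|^2+O(n),
$$

where $\Pi_V$ is the orthogonal projection onto $V$.

Write $e^{|\Pi_VX|^2/2}$ as a Gaussian integral over $V$ and sum over $X$. This gives

$$
\log Z_n=N\log2+\log\int_V\exp\Big(-\sum_e\chi(u_e)\Big)du+O(n),\qquad\chi(s)=\frac{s^2}2-\log\cosh s.
$$

We have $c\min(s^2,s^4)\le\chi(s)\le s^4/12$. The first inequality implies $\chi(s)\ge c(s^2/\sqrt n-1/n)$. The integral is therefore at most $e^{Cn}(C\sqrt n)^{(n-1)/2}$, whose logarithm is $\frac14n\log n+O(n)$.

For the lower bound, let $u$ be a centered Gaussian vector on $V$ with covariance $\sqrt n\,\Pi_V$. Its differential entropy is $\frac14n\log n+O(n)$. By symmetry, each $u_e$ has variance $\sqrt n\,(n-1)/N=2/\sqrt n$, so $E\sum_e\chi(u_e)=O(n)$. By Jensen's inequality, the logarithm of the integral is at least this entropy minus $E\sum_e\chi(u_e)$.

The two bounds match. The statement for $M_n$ follows from (2.2). ∎
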